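\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\bs}{{\bf s}}
\newcommand{\f}{\widetilde{f}}
\newcommand{\res}{\operatorname{res}}
\newtheorem{Th}{Theorem}[subsection]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{A closed formula for the Mullineux involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a non-recursive formula for the Mullineux involution: the sum of the $m$ largest parts of $m_e(\lambda)$ is the largest number of nodes covered by $m$ disjoint paths in an explicit graph on the Young diagram of $\lambda$. It comes from a closed formula for the Iwahori--Matsumoto involution of the affine Hecke algebra of type $A$ at a root of unity. We also compute the Mullineux map of an Ariki--Koike algebra, for any multicharge, by crystal isomorphisms and conjugation alone, and we prove a conjecture of Jacon and Lecouvey on these isomorphisms. Finally, we show that the image of a partition with $r$ parts can be found in $O(r^4)$ arithmetic operations, whatever its rank.
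\end{abstract}

\section{Introduction}

The complex irreducible representations of the symmetric group $\mathfrak{S}_n$ are indexed by the partitions of $n$, and tensoring with the sign replaces a partition $\lambda$ by its conjugate $\lambda'$. In characteristic $p$, the indexing set consists of the $p$-regular partitions, and the sign induces a much less transparent involution $m_p$. The Hecke algebra of $\mathfrak{S}_n$ at a root of unity of order $e\geq 2$ gives in the same way an involution $m_e$ on the $e$-regular partitions, the Mullineux involution.

Mullineux \cite{Mu} conjectured an algorithm for it. Kleshchev \cite{K} described the involution by crystals, and the conjecture was proved by Ford and Kleshchev \cite{FK}, then again in \cite{BO,BK}. Further algorithms are due to Xu \cite{Xu}, Fayers \cite{F} and Turek \cite{T}. Jacon \cite{J} used crystal isomorphisms in level two to obtain a family of algorithms, one for each $0<s<e$, which reduce the problem to partitions of smaller rank and include that of Xu. Jacon and Lecouvey \cite{JL2} then proposed a recursion on $e$, based on a combinatorial conjecture. They report a proof of the case $e=2$ by Fayers.

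For affine Hecke algebras, the corresponding map is the Iwahori--Matsumoto involution on multisegments. At a generic parameter, it is given by an algorithm of M{\oe}glin and Waldspurger \cite{MW} and by a closed formula of Knight and Zelevinsky \cite{KZ}. At a root of unity there are algorithms \cite{LTV,JL3} but, as far as we know, no closed formula, even for $m_e$.

Our purpose is to remove the recursion from these descriptions. We obtain the following results.
\begin{enumerate}
\item Let $\lambda$ be $e$-regular. Draw an arrow from a node $(a,b)$ of $\lambda$ to a node $(a',b')$ when
$$b'-a'\equiv b-a-1 \pmod e,\qquad b'\geq b,\qquad \lambda_{a'}-b'\leq \lambda_a-b.$$
Then $m_e(\lambda)_1+\dots+m_e(\lambda)_m$ is the largest number of nodes covered by at most $m$ disjoint paths (Theorem \ref{mull}).
\item A closed formula holds for the Iwahori--Matsumoto involution on all aperiodic multisegments (Theorem \ref{IM}), and hence for the Mullineux maps on FLOTW multipartitions of any level.
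\item For every multicharge, the Mullineux map is one explicit product of crystal isomorphisms followed by conjugation (Theorem \ref{rev}).
\item The conjecture of Jacon and Lecouvey is true (Theorem \ref{conj}).
\item If $\lambda$ has $r$ parts, $m_e(\lambda)$ can be computed in $O(r^4)$ arithmetic operations, independently of $e$ and of the rank (Theorem \ref{fast}). The running time is thus polynomial when the parts are written in binary, whereas Xu's algorithm can then take exponentially many steps.
\end{enumerate}
The first three results rest on unfolding a crystal of affine type $A$ into a periodic crystal of type $A_\infty$. The principle is classical \cite{Ka}, and its twofold version appears in \cite{JL2}. The formula of \cite{KZ} is an input to the first two results, and we do not reprove it.

Section 2 recalls the crystals and the involutions. Section 3 proves the formula for multisegments, and Section 4 turns it into a statement about paths. Section 5 deals with crystal isomorphisms. The last section accelerates Xu's algorithm.

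\section{Hecke algebras and crystals}

We only need the combinatorics which labels the simple modules, and refer to \cite{GJ,LTV} for the algebras themselves. We put $\N=\Z_{\geq 0}$. Unless otherwise stated, $e\geq 2$ is an integer.

\subsection{Aperiodic multisegments}\label{multi}

In this subsection we also allow $e=\infty$, in which case $\Z/e\Z$ means $\Z$. A \emph{segment} is a sequence $[i,i+1,\ldots,i+k]$ in $\Z/e\Z$, with \emph{head} $i$, \emph{tail} $i+k$ and length $k+1$. A \emph{multisegment} is a finite formal sum of segments. It is \emph{aperiodic} if it does not contain $e$ segments of the same length with distinct heads. Aperiodic multisegments label the simple modules of the affine Hecke algebras of type $A$, with parameter $q$ of order $e$, on which the commuting generators have powers of $q$ as eigenvalues.

\begin{Def}
A \emph{node} $\gamma$ of a multisegment $\psi$ is an entry of one of its segments, repeated segments being counted separately. Its value is its \emph{residue} $\res(\gamma)$. Its \emph{position} is $z(\gamma)=(u,v)\in\N^2$, where $u$ and $v$ are the numbers of entries before and after $\gamma$ in its segment. We order $\N^2$ by
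$$(u,v)\preceq (u',v')\iff u\leq u'\text{ and }v\geq v'.$$
We write $\rho_{i,k}(\psi)$ for the number of nodes of residue $i$ with $v\geq k$.
\end{Def}

These numbers determine $\psi$, since the multiplicity of $[i,\ldots,i+k]$ is
\begin{equation}\label{mult}
\rho_{i,k}-\rho_{i,k+1}-\rho_{i-1,k+1}+\rho_{i-1,k+2}.
\end{equation}

The crystal operator $\f_i$ acts as follows \cite[Thm.~4.1]{LTV}. Among the segments of length at least $k$, let $S_k$ be the number with tail $i-1$ minus the number with tail $i$. Let $k_0\geq 1$ be the least index minimizing $S_k$. If $k_0=1$, add the segment $[i]$. Otherwise append $i$ to a segment of length $k_0-1$ and tail $i-1$. Thus $\f_i$ reads and modifies only the segments with tail $i-1$ or $i$. The aperiodic multisegments are exactly those of the form $\f_{i_n}\cdots\f_{i_1}\emptyset$.

\subsection{Multipartitions}\label{multip}

Let $\bs=(s_1,\ldots,s_l)\in\Z^l$ be a multicharge and $\ulambda=(\lambda^1,\ldots,\lambda^l)$ an $l$-partition. Its \emph{rank} is its number of nodes. The node in row $a$ and column $b$ of $\lambda^c$ has \emph{content} $b-a+s_c$, and its residue is the content modulo $e$. List the addable and removable nodes of residue $i$ by increasing content and, for equal contents, by decreasing $c$. Encode them by the letters $A$ and $R$, and delete factors $RA$ as long as possible. The operator $\f_i$ adds the node of the rightmost remaining $A$, and gives $0$ if there is none. The $l$-partitions $\f_{i_n}\cdots\f_{i_1}\emptyset$ form the set $\Phi_{e,\bs}$ of \emph{Uglov $l$-partitions}. They label the simple modules of the Ariki--Koike algebras attached to $\bs$. For $l=1$ they are the $e$-regular partitions.

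Suppose that $s_1\leq\dots\leq s_l<s_1+e$. The elements of $\Phi_{e,\bs}$ are then called \emph{FLOTW $l$-partitions}, and they satisfy
$$\lambda^c_a\geq\lambda^{c+1}_{a+s_{c+1}-s_c}\quad(c<l),\qquad \lambda^l_a\geq\lambda^1_{a+e+s_1-s_l}.$$
Let $\chi(\ulambda)$ be the sum of the rows of $\ulambda$, each read as a segment of residues. By \cite{AJL}, $\chi(\f_i\ulambda)=\f_i\chi(\ulambda)$ whenever $\f_i\ulambda\neq0$.

One recovers $\ulambda$ from $\chi(\ulambda)$ by sorting. Indeed, list the rows $(a,c)$ with head $i$ by decreasing $1-a+s_c$, then by increasing $c$. The inequalities above say that their lengths weakly decrease.

\subsection{The involutions}

The Iwahori--Matsumoto involution $\psi\mapsto\psi^\sharp$ is given on the crystal by
\begin{equation}\label{sharp}
(\f_{i_n}\cdots\f_{i_1}\emptyset)^\sharp=\f_{-i_n}\cdots\f_{-i_1}\emptyset,
\end{equation}
for $e$ finite or infinite \cite{LTV}. Put $\bs^t=(-s_l,\ldots,-s_1)$. The Mullineux map $m_e^{\bs\to\bs^t}:\Phi_{e,\bs}\to\Phi_{e,\bs^t}$ is given by the same rule \cite{JL0}. For $l=1$ it is $m_e$ \cite{K,Br}. In the FLOTW case we therefore have, as in \cite{JL3,J},
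\begin{equation}\label{rel}
\chi\bigl(m_e^{\bs\to\bs^t}(\ulambda)\bigr)=\chi(\ulambda)^\sharp .
\end{equation}

\section{The Iwahori--Matsumoto involution}

In this section we recall the generic formula and transfer it to roots of unity.

\subsection{The formula of Knight and Zelevinsky}

Let $\mathcal{T}_k$ be the set of maps $T:\N^2\to\{0,\ldots,k\}$ such that $z\preceq z'$ implies $T(z)\leq T(z')$. For a multisegment $\psi$ and $i\in\Z/e\Z$, put
$$N_i(T,\psi)=\#\{\gamma\text{ node of }\psi\ |\ \res(\gamma)=i-T(z(\gamma))\}.$$

\begin{Th}[Knight--Zelevinsky \cite{KZ}]\label{KZ}
Let $e=\infty$. For every multisegment $\varphi$, every $i\in\Z$ and every $k\geq0$, we have $\rho_{-i,k}(\varphi^\sharp)=\min_{T\in\mathcal{T}_k}N_i(T,\varphi)$.
\end{Th}

Let us explain the change of notation. The theorem of \cite{KZ} concerns the Zelevinsky dual $\varphi^\tau$ of $\varphi=\sum_{1\leq a\leq b\leq r}m_{a,b}[a,b]$. It states that the number of segments of $\varphi^\tau$ containing $[x,y]$ is the minimum of
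$$\sum_{(a,b)\in[1,x]\times[y,r]}m_{U(a,b)+a-x,\;U(a,b)+b-y}$$
over the maps $U:[1,x]\times[y,r]\to[x,y]$ which weakly increase in both variables. One passes from $\varphi^\tau$ to $\varphi^\sharp$ by $[a,b]\mapsto[-b,-a]$ \cite[\S2.4]{LTV}. After a translation, we may take $x$ and $r-y$ larger than all the lengths in $\varphi$. It remains to put $[x,y]=[i-k,i]$ and $U(x-u,y+v)=i-T(u,v)$.

\subsection{Unfolding}

Now let $e$ be finite. The \emph{unfolding} $\widetilde\psi$ of $\psi$ is the infinite sum of segments of $\Z$ in which each segment has the multiplicity that its reduction modulo $e$ has in $\psi$. For $L>0$ and a class $i\in\Z/e\Z$, put
$$F_i=\prod_{x\in i,\ |x|\leq L}\f_x ,$$
an operator on multisegments over $\Z$. Since $e\geq2$, the pairs $\{x-1,x\}$ with $x\in i$ are disjoint, so the factors commute.

\begin{Lem}\label{unf}
Let $\psi=\f_{i_n}\cdots\f_{i_1}\emptyset$, $L>n$ and $\varphi=F_{i_n}\cdots F_{i_1}\emptyset$. The segments of $\varphi$ have length at most $n$. Moreover, $\varphi$ and $\widetilde\psi$ have the same segments with tail in $[-L+n,L-n]$.
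\end{Lem}
\begin{proof}
Each $F_i$ adds at most one node to a given segment, which proves the first claim.

Let $\psi_t$ and $\varphi_t$ be the multisegments obtained after $t$ steps. By the rule of \S\ref{multi}, $\widetilde\psi_t$ is obtained from $\widetilde\psi_{t-1}$ by applying $\f_x$ for all $x\in i_t$. Suppose that $\varphi_{t-1}$ and $\widetilde\psi_{t-1}$ agree for the tails in $[-L+t-1,L-t+1]$, and let $|y|\leq L-t$. At step $t$, the segments with tail $y$ can be modified only by $\f_y$ or $\f_{y+1}$. Such an operator is applied on one side if and only if it is applied on the other, and it reads only tails in $\{y-1,y,y+1\}$. So $\varphi_t$ and $\widetilde\psi_t$ agree for the tail $y$, and we conclude by induction.
\end{proof}

\begin{Th}\label{IM}
Let $e\geq2$ and let $\psi$ be an aperiodic multisegment. For all $i\in\Z/e\Z$ and $k\geq 0$,
$$\rho_{-i,k}(\psi^\sharp)=\min_{T\in\mathcal{T}_k}N_i(T,\psi).$$
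\end{Th}
\begin{proof}
Choose an integer $x\in i$ and take $L>|x|+k+2n$ in Lemma \ref{unf}. By (\ref{sharp}) for $e=\infty$, we have $\varphi^\sharp=F_{-i_n}\cdots F_{-i_1}\emptyset$. So the lemma applies both to $(\psi,\varphi)$ and to $(\psi^\sharp,\varphi^\sharp)$.

The number $\rho_{-x,k}(\varphi^\sharp)$ only involves segments containing $-x$. These are the same in $\varphi^\sharp$ and in the unfolding of $\psi^\sharp$. A node of $\psi^\sharp$ of residue $-i$ has exactly one lift of value $-x$, and this lift has the same position. Hence $\rho_{-x,k}(\varphi^\sharp)=\rho_{-i,k}(\psi^\sharp)$.

Similarly, $N_x(T,\varphi)$ only involves segments meeting $[x-k,x]$, which are the same in $\varphi$ and $\widetilde\psi$. A node $\gamma$ of $\psi$ has one lift of value $x-T(z(\gamma))$ if $\res(\gamma)=i-T(z(\gamma))$, and none otherwise. Hence $N_x(T,\varphi)=N_i(T,\psi)$ for every $T$. The result follows from Theorem \ref{KZ}.
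\end{proof}

Together with (\ref{mult}), this expresses each multiplicity in $\psi^\sharp$ as a piecewise linear function of the multiplicities in $\psi$. By (\ref{rel}) and the sorting rule of \S\ref{multip}, it also gives $m_e^{\bs\to\bs^t}(\ulambda)$ for every FLOTW $l$-partition.

\section{The Mullineux involution}

We now give the formula in a form modelled on the theorems of Greene \cite{Gr} and Gansner \cite{Ga}. The use of network flows for such statements goes back to Frank \cite{Fr}.

\subsection{Paths in a multisegment}

\begin{Def}
The graph $\Gamma(\psi)$ has the nodes of $\psi$ as vertices, with an arrow $\gamma\to\delta$ when $\res(\delta)=\res(\gamma)-1$ and $z(\gamma)\preceq z(\delta)$. We write $c_m(\psi)$ for the largest number of nodes covered by at most $m$ vertex-disjoint directed paths. A single node counts as a path.
\end{Def}

Along a directed cycle, the position would be constant and all residues would occur. So $\Gamma(\psi)$ is acyclic when $\psi$ is aperiodic.

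\begin{Th}\label{paths}
Let $\psi$ be aperiodic and let $\mu_1\geq\mu_2\geq\cdots$ be the lengths of the segments of $\psi^\sharp$, completed by zeros. Then $\mu_1+\dots+\mu_m=c_m(\psi)$ for all $m$.
\end{Th}
\begin{proof}
For $k\geq0$, let $D_k=\max_m(c_m(\psi)-km)$. This is the maximum of $\sum_P(|P|-k)$ over all families of disjoint paths, where $|P|$ is the number of nodes of $P$.

Replace each node by an arc of capacity $1$ and gain $1$. Join a source to the beginning of each such arc, and the end of each such arc to a sink. These new arcs and the arrows of $\Gamma(\psi)$ have infinite capacity and gain $0$. As the graph is acyclic, the integral flows are the families of disjoint paths. The integrality and duality theorems for minimum cost flows \cite[Ch.~12]{S} give two facts.
\begin{enumerate}
\item The sequence $c_m(\psi)$ is concave in $m$.
\item For each $k$, there are integer-valued functions $\alpha,\omega$ on the nodes such that $\alpha\geq0$, $\omega\leq k$, $\omega(\gamma)\leq\alpha(\delta)$ for every arrow $\gamma\to\delta$, and
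$$D_k=\sum_\gamma\max\bigl(0,\alpha(\gamma)-\omega(\gamma)+1\bigr).$$
\end{enumerate}
We claim that
\begin{equation}\label{dual}
D_k=\sum_{i\in\Z/e\Z}\ \min_{T\in\mathcal{T}_k}N_i(T,\psi).
\end{equation}

First take a family of disjoint paths and maps $T_i\in\mathcal{T}_k$. The family has at least $\sum_P(|P|-k)$ subpaths $\gamma_0\to\dots\to\gamma_k$. Consider one of them and put $i=\res(\gamma_0)$. The integer $t-T_i(z(\gamma_t))$ is nonpositive for $t=0$, is nonnegative for $t=k$, and increases by at most $1$ at each step. So it vanishes for some $t$, and then $\gamma_t$ is counted by $N_i(T_i,\psi)$. The pair $(i,\gamma_t)$ determines $t$, hence the subpath. This proves the inequality $\leq$ in (\ref{dual}).

Conversely, let $T_i(z)$ be the least $t\geq0$ for which no node $\delta$ satisfies
$$\res(\delta)=i-t,\qquad z(\delta)\preceq z,\qquad \omega(\delta)>t.$$
This map is order preserving, and it is bounded by $k$ because $\omega\leq k$. Suppose that $\gamma$ is counted by $N_i(T_i,\psi)$, and put $t=T_i(z(\gamma))$. Taking $\delta=\gamma$ shows that $\omega(\gamma)\leq t$. If $t>0$, some node $\delta$ satisfies the three conditions for $t-1$ and $z=z(\gamma)$. Then $\delta\to\gamma$ is an arrow, and $t\leq\omega(\delta)\leq\alpha(\gamma)$. If $t=0$, we also have $t\leq\alpha(\gamma)$. Since $i=\res(\gamma)+t$, the node $\gamma$ is counted for at most $\max(0,\alpha(\gamma)-\omega(\gamma)+1)$ values of $i$. This proves (\ref{dual}).

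By Theorem \ref{IM}, the right-hand side of (\ref{dual}) equals $\sum_i\rho_{i,k}(\psi^\sharp)=\sum_m\max(0,\mu_m-k)$. By concavity, $d_m=c_m(\psi)-c_{m-1}(\psi)$ defines a partition, and $D_k=\sum_m\max(0,d_m-k)$. As these sums agree for all $k$, we get $d_m=\mu_m$.
\end{proof}

\subsection{The formula for partitions}

In $\chi(\lambda)$, the node $(a,b)$ of $\lambda$ has residue $b-a$ and position $(b-1,\lambda_a-b)$. So $\Gamma(\chi(\lambda))$ is the graph of the introduction, which we denote by $\Gamma_e(\lambda)$. From (\ref{rel}) and Theorems \ref{IM} and \ref{paths}, we obtain both the rows and the columns of the Mullineux image.

\begin{Th}\label{mull}
Let $\lambda$ be an $e$-regular partition of $n$ and $\mu=m_e(\lambda)$. For all $m\geq 1$, the sum $\mu_1+\dots+\mu_m$ is the largest number of nodes covered by at most $m$ disjoint paths of $\Gamma_e(\lambda)$. For all $k\geq1$,
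$$\mu'_1+\dots+\mu'_k=n-\sum_{i\in\Z/e\Z}\ \min_{T\in\mathcal{T}_k}\#\{(a,b)\in\lambda\ |\ b-a+T(b-1,\lambda_a-b)\in i\}.$$
\end{Th}

Every arrow of $\Gamma_{de}(\lambda)$ is an arrow of $\Gamma_e(\lambda)$. This has an immediate consequence.

\begin{Cor}
If $\lambda$ is $e$-regular and $d\geq1$, then $m_e(\lambda)$ dominates $m_{de}(\lambda)$.
\end{Cor}

\begin{exa}
Let $e=3$ and $\lambda=(3,3,2)$, so that $m_3(\lambda)=(6,1,1)$. A longest path is
$$(1,1)\to(2,1)\to(1,2)\to(2,2)\to(1,3)\to(2,3).$$
The two other nodes are joined by the path $(3,1)\to(2,2)\to(3,2)$, which meets the first one. So two chains of the transitive closure cover all eight nodes, while two disjoint paths cover only seven. Paths cannot therefore be replaced by chains in Theorem \ref{mull}.
\end{exa}

\section{Crystal isomorphisms}

The algorithms of \cite{J} combine crystal isomorphisms with recursive calls to $m_e$. We show that these calls can be avoided, and then turn to the conjecture of \cite{JL2}.

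\subsection{The action of the symmetric group}

The \emph{$\beta$-set} of charge $s$ of a partition $\lambda$ is $X(\lambda,s)=\{\lambda_a-a+s\ |\ a\geq1\}$. Let $X$ and $Y$ be $\beta$-sets. Read their symmetric difference in increasing order, writing an opening bracket for each element of $Y$ and a closing bracket for each element of $X$. The unmatched brackets form a word $)^u\,(^v$. Change it into $)^v\,(^u$ by moving the corresponding $|u-v|$ integers from one set to the other. We call the resulting pair $\sigma(X,Y)=(Y',X')$.

The map $\sigma$ exchanges the charges and commutes with translations. It satisfies $1_X+1_Y=1_{X'}+1_{Y'}$ for the indicator functions, and it simply exchanges two nested sets. If the charge of $X$ is at most that of $Y$, then $X\subset Y'$.

A sequence of $\beta$-sets carries crystal operators $\f_x$, for $x\in\Z$. Read its terms from last to first. Write $A$ for a term containing $x-1$ but not $x$, and $R$ for a term containing $x$ but not $x-1$. After deleting the factors $RA$, replace $x-1$ by $x$ in the term of the rightmost $A$. We use two classical facts about the maps obtained by applying $\sigma$ to two adjacent terms.
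\begin{itemize}
\item They commute with every $\f_x$ \cite{NY,JL1}.
\item They satisfy the Coxeter relations of the symmetric group. Indeed, for each $x$ of a large interval in increasing order, list in decreasing order the indices of the terms containing $x$. On this word, our maps are the reflection operators of Lascoux and Sch\"utzenberger \cite{LS}.
\end{itemize}
We attach a label to each term and let $\sigma$ exchange the labels along with the charges. By the second fact, the result of a series of such moves depends only on the final order of the labels.

\subsection{An algorithm without recursion}

The \emph{unfolding} of an $l$-partition $\ulambda$ with multicharge $\bs$ is the sequence of the $\beta$-sets $X(\lambda^c,s_c+je)$. They are labelled by the pairs $(j,c)\in\Z\times\{1,\ldots,l\}$, in lexicographic order.

\begin{Th}\label{rev}
Let $\bs\in\Z^l$ be arbitrary and let $\ulambda\in\Phi_{e,\bs}$ have rank $n$. Put $\kappa=\max_c|s_c|$ and choose $M$ with $Me\geq2\kappa+3n$. Keep the terms with $|j|\leq M$ in the unfolding of $\ulambda$, and reverse the order of their labels by means of $\sigma$. If the term labelled $(0,c)$ is then $X(\nu^c,s_c)$, we have
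$$m_e^{\bs\to\bs^t}(\ulambda)=\bigl((\nu^l)',\ldots,(\nu^1)'\bigr).$$
\end{Th}
\begin{proof}
Write $\ulambda=\f_{i_n}\cdots\f_{i_1}\emptyset$, and let $U(t)$ be the unfolding of $\f_{i_t}\cdots\f_{i_1}\emptyset$. For $x\in i$, an addable or removable $i$-node of content $y$ in component $c$ gives a letter in the term $(j,c)$ with $x=y+je$. So the word defining $\f_x$ on an unfolding is the word defining $\f_i$ in \S\ref{multip}. Hence $U(t)$ is obtained from $U(t-1)$ by applying $\f_x$ for all $x\in i_t$.

The reflection $X\mapsto\{-1-x\ |\ x\notin X\}$ sends $X(\nu,s)$ to $X(\nu',-s)$. Applied to each term of a sequence, it exchanges $\f_x$ and $\f_{-x}$. Let $W(t)$ be the reflection of the unfolding of $\f_{-i_t}\cdots\f_{-i_1}\emptyset\in\Phi_{e,\bs^t}$, with the label $(j,c)$ renamed $(-j,l+1-c)$. Its labels are in decreasing order, and its term $(j,c)$ has charge $s_c+je$. Again $W(t)$ is obtained from $W(t-1)$ by applying $\f_x$ for all $x\in i_t$. If $\umu=m_e^{\bs\to\bs^t}(\ulambda)$, the term $(0,c)$ of $W(n)$ is $X((\mu^{l+1-c})',s_c)$.

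Let $U_M(t)$ and $W_M(t)$ be the truncations to $|j|\leq M$, and put $L=Me-\kappa-n$. All the partitions involved have rank at most $n$, so the discarded terms give no letter when $|x|\leq L$. Moreover, the rightmost uncancelled $A$ of a word remains so in any factor containing it. Therefore
$$U_M(t)=\prod_{x\in P_t}\f_x\cdot U_M(t-1),$$
where $P_t$ is a finite subset of $i_t$ containing every $x\in i_t$ with $|x|\leq L$. Let $V(t)$ be obtained from $U_M(t)$ by reversing the labels. As $\sigma$ commutes with the $\f_x$, the same relation holds between $V(t)$ and $V(t-1)$. The terms of $U_M(0)$ are nested, so $V(0)=W_M(0)$.

The operator $\f_x$ reads and modifies only the membership of $x-1$ and $x$ in the various terms. The induction of Lemma \ref{unf} thus shows that corresponding terms of $V(t)$ and $W_M(t)$ have the same intersection with $[-L+t,L-t]$. For $t=n$, this interval contains $[s_c-n,s_c+n]$. Finally, in both sequences, step $t$ can change the term $(0,c)$ only inside $[s_c-t,s_c+t-1]$. So the terms $(0,c)$ of $V(n)$ and $W(n)$ are equal.
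\end{proof}

\subsection{The conjecture of Jacon and Lecouvey}

Suppose that the charge of $X$ is at most that of $Y$, and let $\sigma(X,Y)=(Y',X')$. We put
$$\Theta(X,Y)=(X',Y'+e).$$
This is the crystal isomorphism from the bicharge $(s_1,s_2)$ to $(s_1,s_2+e)$ used in \cite{J,JL2}. In \cite[\S4.1]{JL2} it is defined on finite subsets of $\N$, which become $\beta$-sets when the negative integers are added. There, each element of $X$ takes the nearest free element of $Y$ weakly below it, cyclically. The set of elements taken does not depend on the order of these choices. Treating first the common elements, then the matched brackets, one sees that it is $X'$.

The following statement is the conjecture of \cite[\S4.4]{JL2}. No regularity is assumed.

\begin{Th}\label{conj}
For every $\beta$-set $X$ and every $k\geq1$, the first component of $\Theta^{2k}(X,X)$ is contained in the second.
\end{Th}

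The proof uses a monotonicity property. Let $C_0,\ldots,C_N$ be $\beta$-sets with weakly increasing charges, labelled by their indices. For $S\subset\{0,\ldots,N\}$, use $\sigma$ to bring the labels of $S$ to the first $|S|$ places. Let $M_S:\Z\to\N$ be the sum of the indicator functions of these $|S|$ terms. It depends only on $S$, since two such arrangements differ by moves inside $S$ and inside its complement. In any arrangement, the term labelled $j$ has indicator function $M_{S\cup\{j\}}-M_S$, where $S$ is the set of labels to its left.

\begin{Lem}\label{mono}
If $j<j'$ and $j,j'\notin S$, then $M_{S\cup\{j\}}\leq M_{S\cup\{j'\}}$ pointwise.
\end{Lem}
\begin{proof}
Arrange the labels so that those of $S$ come first, followed by $j$ and $j'$. Applying $\sigma$ to these two terms replaces the first by a set containing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
Put $(X_0,Y_0)=(X,X+e)=\Theta(X,X)$, and define
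$$\sigma(X_t,Y_t)=(Z_t,X_{t+1}),\qquad Y_{t+1}=Z_t+2e.$$
It suffices to prove that
\begin{equation}\label{incl}
X_k\subset Z_{k-1}+e\qquad\text{for all }k\geq1.
\end{equation}
Indeed, if $\Theta^{2k-1}(X,X)=(X_{k-1},Y_{k-1})$, then $\Theta^{2k}(X,X)=(X_k,Z_{k-1}+e)$. By (\ref{incl}) these two sets are nested, so $\Theta^{2k+1}(X,X)=(X_k,Y_k)$, and the induction continues.

Take $C_j=X+je$ for $0\leq j\leq2k$, and put $E=\{0,2,\ldots,2k-2\}$ and $O=\{1,3,\ldots,2k-1\}$. Exchange the labels $2a$ and $2b+1$ for all $0\leq a\leq b<k$, in order of increasing $b-a$. They are adjacent when their turn comes. By induction on $b-a$, their terms are then $X_{b-a}+2ae$ and $Y_{b-a}+2ae$. For $b>a$, this holds because the first comes from the exchange $(a,b-1)$ and the second from the exchange $(a+1,b)$. The final order is
$$1,3,\ldots,2k-1,\ 0,2,\ldots,2k .$$
The label $0$ carries $X_k$, and the label $2k-1$ carries $Z_{k-1}$. Hence
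$$1_{X_k}=M_{O\cup\{0\}}-M_O.$$

Start again, and perform the same exchanges on $C_1,\ldots,C_{2k}$, leaving $C_0$ in place. All the sets are translated by $e$. The final order is $0,2,\ldots,2k,1,3,\ldots,2k-1$, and the label $2k$ carries $Z_{k-1}+e$. Hence
$$1_{Z_{k-1}+e}=M_{E\cup\{2k\}}-M_E.$$
By Lemma \ref{mono}, replacing each $2a$ by $2a+1$ gives $M_E\leq M_O$. Replacing each $2a-1$ by $2a$ gives $M_{O\cup\{0\}}\leq M_{E\cup\{2k\}}$. Thus $1_{X_k}\leq1_{Z_{k-1}+e}$, which is (\ref{incl}).
\end{proof}

The results of \cite[\S5]{JL2} which assume the conjecture, and which relate $m_e$ to $m_{2e}$, therefore hold unconditionally.

\section{Xu's algorithm}

Xu's algorithm builds $m_e(\lambda)$ one column at a time. We show that its steps can be grouped into a small number of periodic runs.

\subsection{The algorithm}

Let $\lambda$ be $e$-regular with $r$ nonzero parts. Follow its rim from the top right, and jump to the end of the next row each time $e$ nodes have been taken. The nodes taken form the \emph{$e$-rim}. Remove them, except the leftmost one in each row. If the size of the $e$-rim is not divisible by $e$, remove the leftmost one in row $r$ as well. This gives an $e$-regular partition $J(\lambda)$.

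\begin{Th}[Xu \cite{Xu}; see also {\cite[\S6]{J}}]\label{Xu}
The $k$-th column of $m_e(\lambda)$ has length $|J^{k-1}(\lambda)|-|J^k(\lambda)|$.
\end{Th}

We describe $J$ on the numbers $\beta_a=\lambda_a-a$, in the spirit of \cite{T}. Put $\alpha_1=1$, and let $\alpha_{i+1}$ be the least $a\leq r$ with $\beta_a\leq\beta_{\alpha_i}-e$. If there is none, put $w=i$ and $\alpha_{w+1}=r+1$. The $w$ intervals of rows $[\alpha_i,\alpha_{i+1})$ are the \emph{blocks} of $\lambda$.

For $a\leq b<r$, the rim has $\beta_a-\beta_{b+1}$ nodes in the rows $a,\ldots,b$. So the successive pieces of the $e$-rim occupy exactly the blocks. In a row $a$ which is not the last of its block, $J$ leaves $\lambda_{a+1}$ nodes. Counting the nodes removed from the last row of each block, we find that $J$ acts on the $\beta$-numbers of a block by
\begin{equation}\label{J}
(b_0,b_1,\ldots,b_{h-1})\longmapsto(b_1+1,\ldots,b_{h-1}+1,\ b_0-e+1).
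\end{equation}
The only exception is that the $r$-th part is replaced by $0$ if (\ref{J}) makes it negative.

\begin{Lem}\label{blocks}
Let $r^*,w^*,\alpha_i^*$ be the data of $J(\lambda)\neq\emptyset$. Then $r^*\leq r$, $w^*\leq w$, and $\alpha_i^*\geq\alpha_i$ for all $i\leq w^*$.
\end{Lem}
\begin{proof}
Clearly $r^*\leq r$. By (\ref{J}), two nonzero rows of $J(\lambda)$ lying in the same block of $\lambda$ have $\beta$-numbers differing by less than $e$. They cannot both be first rows of blocks of $J(\lambda)$. So each block of $\lambda$ contains at most one $\alpha_i^*$ with $i\leq w^*$, and the lemma follows.
\end{proof}

\subsection{Acceleration}

\begin{Th}\label{fast}
Let $\lambda$ be an $e$-regular partition of $n$ with $r$ nonzero parts. The distinct parts of $m_e(\lambda)$ and their multiplicities can be computed in $O(r^4)$ additions, multiplications, Euclidean divisions and comparisons, on integers of $O(\log(en))$ bits.
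\end{Th}
\begin{proof}
Let $b^i_0>\dots>b^i_{h_i-1}$ be the $\beta$-numbers of the $i$-th block. Extend them to an infinite strictly decreasing sequence by $b^i_{t+h_i}=b^i_t-e$. Let $\lambda^{[k]}\in\Z^r$ have the $\beta$-numbers $b^i_k+k,\ldots,b^i_{k+h_i-1}+k$ in the rows of the $i$-th block. Let $K$ be the least $k\geq1$ such that
\begin{equation}\label{event}
b^{i+1}_k>b^i_k-e\ \text{ for some }i<w,\qquad\text{or}\qquad b^w_{k+h_w-1}+k+r\leq0.
\end{equation}
By (\ref{J}) and induction, for $k<K$ we have $J^k(\lambda)=\lambda^{[k]}$, and this partition has $r$ nonzero parts and the same blocks as $\lambda$. Each of these $K-1$ steps removes $ew-r$ nodes. In particular $K\leq n$.

One \emph{round} of the algorithm is as follows.
\begin{enumerate}
\item Compute the blocks and $K$.
\item Record $K-1$ columns of length $ew-r$.
\item Apply $J$ to $\lambda^{[K-1]}$, record the corresponding column, and replace $\lambda$ by the result.
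\end{enumerate}
We repeat this until $\lambda$ is empty. By Theorem \ref{Xu}, we obtain the columns of $m_e(\lambda)$ with their multiplicities. Partial sums then give its parts with their multiplicities.

On each class of $k$ modulo $h_ih_{i+1}$, the difference $b^{i+1}_k-b^i_k$ is an affine function of $k$. So one division finds the first solution, if any, of the $i$-th inequality of (\ref{event}) in that class. The last inequality is treated in the same way modulo $h_w$. A round therefore takes $O(r+\sum_ih_ih_{i+1})=O(r^2)$ operations. All the integers involved are polynomially bounded in $e$ and $n$.

Finally, consider
$$\Delta(\lambda)=\sum_{i=1}^w(r+1-\alpha_i)\leq r(r+1)/2,$$
with $\Delta(\emptyset)=0$. By (\ref{event}), the last step of a round changes the number of nonzero parts or the blocks. By Lemma \ref{blocks}, $\Delta$ then decreases strictly. So there are at most $r(r+1)/2$ rounds.
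\end{proof}

\begin{exa}
Let $e=3$ and $\lambda=(1000,400,400)$. There are four rounds, with $K=399$, $100$, $302$ and $1$:
$$(1000,400,400)\to(202,201,200)\to(152,151)\to(1)\to\emptyset.$$
The first two record $499$ columns of length $3$, and the last two record $303$ columns of length $1$. So $m_3(\lambda)=(802,499,499)$. A path with $802$ nodes in $\Gamma_3(\lambda)$ starts at $(1,1)$, runs through rows $2$ and $3$ column by column, and ends at $(1,1000)$.
\end{exa}

\begin{Rem}
On Kleshchev multipartitions, the Mullineux map is $m_e$ applied to each component \cite[Prop.~4.2]{JL0}, so Theorem \ref{fast} covers it as well. Theorems \ref{IM} and \ref{paths} hold for all aperiodic multisegments, but we have not proved a bound like that of Theorem \ref{fast} in this generality.
\end{Rem}

\end{document}
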